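\documentclass{amsproc}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\def\C{{\mathbb C}}
\def\P{{\mathbb P}}
\def\Q{{\mathbb Q}}
\def\cA{{\mathcal A}}
\def\cE{{\mathcal E}}
\def\cF{{\mathcal F}}
\def\cK{{\mathcal K}}
\def\cO{{\mathcal O}}
\def\cP{{\mathcal P}}
\def\cZ{{\mathcal Z}}
\newcommand{\ol}{\overline}
\newcommand{\git}{/\!\!/}
\newcommand{\rat}{\dashrightarrow}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Sing}{Sing}

\begin{document}

\title[A characterization of quotients of flag varieties]{Fano manifolds whose elementary contractions have relative dimension one: a characterization of quotients of flag varieties}
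\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a Fano manifold whose elementary contractions have one-dimensional general fibers. Singular fibers and fibers of larger dimension are allowed. We prove that the Cartan matrix of these contractions is of finite type if and only if $X$, with its contractions, is a quotient $(G/B)\git H$ of a complete flag manifold. This follows from a birational statement about arbitrary varieties with several rulings. We deduce a characterization of the finite quotients of $G/B$, which contains the theorem of Occhetta, Sol\'a Conde, Watanabe and Wi\'sniewski. We also show that their theorem fails if smoothness is required only outside a subset of any fixed codimension.
\end{abstract}

\maketitle

\section{Introduction}

The complete flag manifold $G/B$ of a semisimple group carries one $\P^1$-fibration for each simple root, and these fibrations suffice to recognize it. Indeed Occhetta, Sol\'a Conde, Watanabe and Wi\'sniewski \cite{OSWW} proved that a Fano manifold is of the form $G/B$ as soon as each of its elementary contractions is a smooth $\P^1$-fibration. Their motivation was the conjecture of Campana and Peternell \cite{CP}, a proof of which has now been announced by Jiang and Li \cite{JL}.

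Most of the hypotheses of this theorem have since been relaxed. It was extended to projective manifolds with as many $\P^1$-fibrations as their Picard number in \cite[Theorem~A.1]{OSW}. Grojnowski and Shepherd-Barron \cite{GS} proved that any set of smooth $\P^1$-fibrations makes a flat projective scheme, over any base, into a bundle of flag varieties. Fibers of higher dimension are studied in \cite{Kan,ORS,RZ}. In all these results the fibrations are smooth.

In this paper we drop the smoothness. Let $\pi_i:X\to X_i$, $i=1,\dots,n$, be morphisms whose general fibers $\Gamma_i$ are isomorphic to $\P^1$. Let $K_i$ be the canonical class of the foliation defined by $\pi_i$; where $\pi_i$ is smooth, this is the relative canonical class. The \emph{Cartan matrix} of the $\pi_i$ is
$$\cA=(a_{ij}),\qquad a_{ij}:=-K_i\cdot\Gamma_j.$$
It is \emph{of finite type} if it is the Cartan matrix of a semisimple Lie algebra. For a closed subgroup $H\subset G$, not necessarily reductive, and an ample $G$-linearized line bundle $L$ on $G/B$, we write
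$$(G/B)\git_L H:=\Proj\bigoplus_{k\ge0}H^0(G/B,kL)^H,$$
and we omit $L$ if it is the anticanonical bundle.

\begin{theorem}\label{thm:fano}
Let $X$ be a Fano manifold whose elementary contractions $\pi_1,\dots,\pi_n$ have one-dimensional general fibers. The following are equivalent:
\begin{enumerate}
\item[(a)] $\cA$ is of finite type;
\item[(b)] some combination of the $-K_i$ with positive coefficients is ample;
\item[(c)] $X\simeq(G/B)\git H$ for a semisimple group $G$ of rank $n$ and a closed subgroup $H$, and the quotient map sends the general fiber of the $i$-th elementary contraction of $G/B$ onto a fiber of $\pi_i$.
\end{enumerate}
If they hold, $G$ may be taken to have Cartan matrix $\cA$. Then $\dim X\le\dim G/B$, with equality if and only if $X\simeq G/B$.
\end{theorem}

Groups $H$ of positive dimension do occur, even if all the $\pi_i$ are conic bundles, and even if they are all smooth outside a subset of arbitrarily large codimension (Section~\ref{sec:ex}).

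Theorem \ref{thm:fano} comes from a statement with no assumption on singularities, positivity or the Picard number. A \emph{ruling} of a variety $X$ is a dominant rational map $\pi_i:X\rat X_i$ whose general fiber is an irreducible rational curve; we identify it with the subfield $\C(X_i)\subset\C(X)$. A set of rulings is \emph{transitive} if $\bigcap_i\C(X_i)=\C$. The Cartan matrix of a set of rulings is computed on any smooth projective model on which they are morphisms.

\begin{theorem}\label{thm:bir}
Let $\{\pi_1,\dots,\pi_n\}$ be a transitive set of distinct rulings of a complex variety $X$. Its Cartan matrix $\cA$ is of finite type if and only if there are a semisimple group $G$, with minimal parabolic subgroups $P_1,\dots,P_n\supsetneq B$, a closed subgroup $H\subset G$, and an isomorphism
$$\C(X)\simeq\C(G/B)^H\quad\text{sending each }\C(X_i)\text{ onto }\C(G/P_i)^H.$$
One may take $G$ with Cartan matrix $\cA$. In particular $X$ is then unirational, and its dimension is at most the number of positive roots of $\cA$.
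\end{theorem}

For finite groups $H$ the numerical hypothesis can be replaced by a geometric one. Let $\pi:X\to Y$ be a ruling which is a morphism of normal projective varieties. We call it \emph{mild} if all its fibers have dimension one and, after a finite surjective base change and normalization, it is smooth over the complement of a subset of codimension at least two in the base.

\begin{theorem}\label{thm:finite}
A normal $\Q$-factorial projective variety $X$ is isomorphic to $(G/B)/H$, for a semisimple group $G$ and a finite subgroup $H\subset G$, if and only if it has mild rulings whose general fibers span $N_1(X)$. If such an $X$ is smooth, it is a complete flag manifold.
\end{theorem}

The theorem of \cite{OSWW} is the special case of smooth fibrations on a Fano manifold. We do not use it, and our argument is the same for all Dynkin types.

As in \cite{OSWW,GS}, the strategy is to compare the Bott--Samelson varieties of $X$ with those of $G/B$. The first difficulty is that chains of fibers run into degenerate fibers, so that these varieties are no longer defined as towers of $\P^1$-bundles. In Section \ref{sec:rul} we observe that the projective structure of the general fibers extends holomorphically to all of $X$. This allows us to build, in Section \ref{sec:BS}, complete towers of $\P^1$-bundles which map rationally to $X$. The construction is related to Brunella's covering tubes \cite{Br} and to the foliated projective structures of \cite{DG}.

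In Section \ref{sec:unique} we let the base point of the towers vary. The obstructions to their being the standard ones are then sections of line bundles $\sum m_iK_i$ with $m_i\ge0$, and these vanish in finite type. This is in the spirit of the vanishing of curvature along rational curves in \cite{Mok,HH}. Theorems \ref{thm:fano} and \ref{thm:bir} are proved in Section \ref{sec:quot}, and Theorem \ref{thm:finite} in Section \ref{sec:mild}. Section \ref{sec:ex} contains examples and a question on matrices of infinite type, for which we obtain no classification.

\begin{notation}
We work over $\C$ and write line bundles additively. An open subset is \emph{big} if its complement has codimension at least two. The group $G$ is always taken of adjoint type, with maximal torus $T\subset B$, simple roots $\alpha_i$ and set of positive roots $\Phi^+$. Objects attached to $G/B$ and to its fibrations $\ol\pi_i:G/B\to G/P_i$ carry a bar. Thus $-\ol K_i\cdot\ol\Gamma_j=\langle\alpha_i,\alpha_j^\vee\rangle$.
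\end{notation}

\section{Rulings and their projective structures}\label{sec:rul}

From here to the end of Section \ref{ssec:bir}, $X$ is a smooth projective variety with distinct rulings $\pi_i:X\to X_i$ which are morphisms.

\subsection{The Cartan matrix}

Let $U_i\subset X$ be the preimage of a dense smooth open subset of $X_i$ over which $\pi_i$ is a smooth $\P^1$-fibration. The relative tangent bundle on $U_i$ extends to a saturated subsheaf $\cF_i\subset T_X$. It is a line bundle, its dual is $K_i$, and it is a subbundle outside a closed set $\Sing\cF_i$ of codimension at least two.

We will often use that a closed subset of codimension at least two cannot dominate $X_j$, and so is disjoint from a general $\Gamma_j$. For instance, a birational morphism onto a normal model is an isomorphism along a general $\Gamma_j$. Hence $\cA$ may be computed on any normal projective model on which the $\pi_i$ are morphisms.

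\begin{lemma}\label{lem:sign}
We have $a_{ii}=2$, and $a_{ij}\le0$ for $i\ne j$.
\end{lemma}

\begin{proof}
The first assertion is clear. For $i\neq j$ the line bundle $\cF_i|_{\Gamma_j}$ maps nontrivially to the normal bundle of a general $\Gamma_j$, which is trivial.
\end{proof}

\subsection{Completions of torsors}

A torsor under a line bundle $\cK$ on a variety $Z$ is a bundle of affine lines. Its \emph{completion} is the $\P^1$-bundle $p:Z'\to Z$ obtained by adding a section $\sigma$ at infinity. The normal bundle of $\sigma$ is $-\cK$, so that
$$\xi:=\cO(\sigma)+p^*\cK$$
is canonically trivial along $\sigma$. The relative canonical bundle is canonically $\omega_p=p^*\cK-2\xi$. The next lemma is standard (cf.\ \cite[Section 3]{OSWW}).

\begin{lemma}\label{lem:push}
The only nonzero direct images of $d\xi$ are the following.
\begin{enumerate}
\item For $d\ge0$, the sheaf $p_*(d\xi)$. It has a natural filtration with factors $k\cK$, $0\le k\le d$.
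\item For $d\le-2$, the sheaf $R^1p_*(d\xi)$. It has a natural filtration with factors $-k\cK$, $1\le k\le -d-1$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), filter $p_*\cO(d\sigma)$ by the order of the pole along $\sigma$. Relative duality gives (2).
\end{proof}

Let $\tau_i$ be the $K_i$-torsor on $X$ of partial connections $\nabla$ on $\cF_i$ along $\cF_i$. A local generator $v$ of $\cF_i$ gives a fiber coordinate $s$ on $\tau_i$, defined by $\nabla_vv=2sv$. For another generator $v'=gv$ one finds $s'=gs+\frac12v(g)$. Let $p:\cZ_i\to X$ be the completion of $\tau_i$. In the coordinate $t=1/s$ the section $\sigma$ is $\{t=0\}$, and
\begin{equation}\label{eq:trans}
t'=\frac{t}{g+\frac12v(g)\,t}.
\end{equation}

\subsection{Extending the projective structure}\label{ssec:proj}

Let $x\in U_i$, let $\Gamma$ be the fiber through $x$, and let $v$ generate $\cF_i$ near $x$. There is a unique isomorphism $t_x:\Gamma\to\P^1$ such that
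$$t_x(\exp(uv)x)=u+O(u^3).$$
The flow times of $v$ and $v'=gv$ are related by
$$u'=\frac{u}{g}-\frac{v(g)}{2g^2}\,u^2+O(u^3),$$
with coefficients evaluated at $x$. So $t_x$ transforms according to \eqref{eq:trans}. The formula $f_i(x,t)=t_x^{-1}(t)$ therefore identifies $p^{-1}(U_i)$ with $U_i\times_{X_i}U_i$, and defines a rational map
$$f_i:\cZ_i\rat X.$$
Let $q_v(x)$ be the Schwarzian derivative of $u\mapsto t_x(\exp(uv)x)$ at $u=0$. By invariance under M\"obius transformations, the Schwarzian derivative of this function at any small $u$ is $q_v(\exp(uv)x)$.

\begin{lemma}\label{lem:nehari}
Let $v$ be a holomorphic generator of $\cF_i$ on an open set $N\subset X$. Then $q_v$ extends holomorphically from $N\cap U_i$ to $N$.
\end{lemma}

\begin{proof}
Near a point where $v\neq0$ there is a constant $r>0$ such that all the maps $u\mapsto\exp(uv)x$ are injective on the disc $|u|<r$. If $x\in U_i$, the image of this disc lies in the fiber through $x$, so that $t_x(\exp(uv)x)$ is univalent on the disc. The Kraus--Nehari inequality \cite{Ne} bounds the Schwarzian derivative of such a function at the origin: $|q_v(x)|\le6/r^2$. By Riemann's theorem $q_v$ extends to $N\setminus\Sing\cF_i$, and by Hartogs' theorem to $N$.
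\end{proof}

We will use the following local construction. Let $v$ be a holomorphic vector field and $q$ a holomorphic function on a complex manifold $N$. Let $t(y,u)$ be the solution of the Schwarzian equation
$$\{t,u\}=q(\exp(uv)y),\qquad t=u+O(u^3).$$
It is holomorphic near $N\times\{0\}$, and $(y,t)$ are coordinates there. We set
\begin{equation}\label{eq:F}
F_{v,q}(y,t):=\exp(uv)y.
\end{equation}
This map is the identity on $N\times\{0\}$. It is thus a submersion from a neighborhood of $N\times\{0\}$ in $N\times\P^1$ to $N$.

\begin{proposition}\label{prop:local}
The map $f_i$ has the following properties.
\begin{enumerate}
\item It is a smooth morphism near $\sigma(X)\cup p^{-1}(U_i)$, and near $\sigma(X)$ it equals $F_{v,q_v}$.
\item The saturated subsheaf $\ker df_i\subset T_{\cZ_i}$ is a subbundle over $X\setminus\Sing\cF_i$.
\end{enumerate}
\end{proposition}

\begin{proof}
Over $U_i$ the map $f_i$ is a projection of $U_i\times_{X_i}U_i$, and it agrees with $F_{v,q_v}$ near the section. Hence (1) follows from Lemma \ref{lem:nehari}.

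For (2), take coordinates $y=(w,u)$ on a small polydisc in which $v=\partial/\partial u$. Put $\theta(w,u):=t((w,0),u)$. Let $m_y$ be the M\"obius transformation such that $m_y(\epsilon)=\theta(w,u+\epsilon)+O(\epsilon^3)$; it depends holomorphically on $y$. If $y\in U_i$, then $t_{(w,0)}=m_y\circ t_y$, since both sides are projective coordinates on the fiber with the same $2$-jet at $y$. Therefore
$$f_i(y,t)=f_i\big((w,0),m_y(t)\big).$$
The map $(y,t)\mapsto(w,m_y(t))$ is a submersion, with one-dimensional fibers, at all points over the polydisc. These fibers define the foliation $\ker df_i$.
\end{proof}

\section{Bott--Samelson varieties}\label{sec:BS}

We want to iterate the construction of $\cZ_i$. This requires extending the pull-back of $\tau_j$ across the indeterminacy locus of a rational map. Torsors extend across subsets of codimension three, but in general not across subsets of codimension two. The following notion takes care of the difference.

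\subsection{Admissible maps}

\begin{definition}
Let $f:Z\rat X$ be a dominant rational map from a smooth variety. Denote by $Z^\circ$ the open set where $f$ is a smooth morphism, and by $Z^+\supset Z^\circ$ the open set where the saturated subsheaf $\ker df\subset T_Z$ is a subbundle. We say that $f$ is \emph{admissible} if
$$\operatorname{codim}(Z\setminus Z^\circ)\ge2\quad\text{and}\quad\operatorname{codim}(Z\setminus Z^+)\ge3.$$
In this case, for $L\in\Pic(X)$, we write $f^*L$ for the extension to $Z$ of the pull-back of $L$ to $Z^\circ$.
\end{definition}

\begin{proposition}\label{prop:step}
Let $f:Z\rat X$ be admissible. Then $f^*\tau_i$ extends uniquely from $Z^\circ$ to an $f^*K_i$-torsor on $Z$. Let $p:Z'\to Z$ be its completion, and let $f':Z'\rat X$ be given over $Z^\circ$ by
$$Z^\circ\times_X\cZ_i\longrightarrow\cZ_i\stackrel{f_i}{\rat}X.$$
Then $f'$ is admissible, $\sigma(Z^\circ)\subset Z'^{\circ}$, and for every $L\in\Pic(X)$ there is a unique isomorphism
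\begin{equation}\label{eq:pull}
f'^*L\simeq p^*f^*L+(L\cdot\Gamma_i)\,\xi
\end{equation}
which is the identity along $\sigma(Z^\circ)$.
\end{proposition}

\begin{proof}
Let $z\in Z^+$. By Frobenius' theorem, $z$ has a neighborhood $V=N\times D$, a product of polydiscs, on which the leaves of $\ker df$ are the fibers of the projection $\lambda:V\to N$. Put $N^\circ:=\lambda(V\cap Z^\circ)$. Its complement in $N$ is analytic, and has codimension at least two because its preimage lies in $Z\setminus Z^\circ$. The fibers of $V\cap Z^\circ\to N^\circ$ are connected. Hence $f=e\circ\lambda$ on $V\cap Z^\circ$, for a local biholomorphism $e:N^\circ\to X$.

The foliation $e^*\cF_i$ is determined by the ratios of the components of its local generators. These are meromorphic functions on $N^\circ$, and they extend to $N$ by Levi's theorem. So $e^*\cF_i$ extends to a saturated invertible subsheaf of $T_N$. Let $v$ be a generator of it. By Lemma \ref{lem:nehari} the function $q_v$ is holomorphic on $N^\circ$, hence on $N$.

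The generator $v$ trivializes both $f^*K_i$ and $f^*\tau_i$ on $V\cap Z^\circ$. View $f^*\tau_i$ as an extension $0\to f^*K_i\to\cE\to\cO\to0$ on $Z^\circ$. We have just seen that it splits holomorphically on $V\cap Z^\circ$, so the reflexive extension of $\cE$ to $Z$ surjects onto $\cO$ at $z$. Thus the torsor extends algebraically to $Z^+$. As $Z$ is smooth and $Z\setminus Z^+$ has codimension at least three, we have $H^1(Z,f^*K_i)=H^1(Z^+,f^*K_i)$, and the torsor extends to $Z$. Isomorphisms of torsors extend from big open sets, which gives uniqueness.

By Proposition \ref{prop:local}(1), the set where $f_i$ is not a smooth morphism lies over $X\setminus U_i$ and misses $\sigma$. It therefore meets each fiber in a finite set, and has codimension at least two. Since $Z^\circ\times_X\cZ_i\to\cZ_i$ is smooth, the set $Z'^\circ$ is big and contains $\sigma(Z^\circ)$.

Consider now the closed set $\Sigma:=Z'\setminus Z'^+$. By Proposition \ref{prop:local}(2) it lies over
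$$(Z\setminus Z^\circ)\cup (f|_{Z^\circ})^{-1}(\Sing\cF_i),$$
which has codimension at least two in $Z$. On the other hand, take $z\in Z^+$ and $V$ as above, and trivialize $Z'$ over $V$ by means of $v$. Near $\sigma(V\cap Z^\circ)$ we have
$$f'=e\circ F_{v,q_v}\circ(\lambda\times\mathrm{id}).$$
The map $F_{v,q_v}\circ(\lambda\times\mathrm{id})$ is a submersion near all of $\sigma(V)$, and by analytic continuation its fibers define $\ker df'$ there. So $\sigma(z)\notin\Sigma$, and $\Sigma$ meets the fiber over $z$ in a finite set. Since $Z\setminus Z^+$ has codimension at least three, so does $\Sigma$. This proves that $f'$ is admissible.

Finally, the two sides of \eqref{eq:pull} have the same degree on the fibers of $p$, and they are canonically isomorphic on the big open subset $\sigma(Z^\circ)$ of $\sigma(Z)$.
\end{proof}

\subsection{The construction}

Start with $\cZ_\emptyset=X$ and $f_\emptyset=\mathrm{id}$. Applying Proposition \ref{prop:step} repeatedly, we attach to each word $\ell=(l_1,\dots,l_r)$ in $\{1,\dots,n\}$ an iterated $\P^1$-bundle $\cZ_\ell\to X$ and an admissible map
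$$f_\ell:\cZ_\ell\rat X.$$
Here $\cZ_{\ell i}$ is the completion of $f_\ell^*\tau_i$, and juxtaposition denotes concatenation of words. The fiber $Z_\ell(x)$ of $\cZ_\ell$ over $x\in X$ is the \emph{Bott--Samelson variety} based at $x$. The composition of the sections at infinity marks a point $o(x)\in Z_\ell(x)$, its \emph{origin}. We write $\xi_k$ for the pull-back of the bundle $\xi$ of the $k$-th step.

If all the $\pi_i$ are smooth, these are the varieties of \cite[Section 3]{OSWW}. For $G/B$ they are the classical ones of \cite{De1}.

\begin{lemma}\label{lem:BS}
For all words $\ell=(l_1,\dots,l_r)$ and $\ell'$, and all $x\in X$, the following hold.
\begin{enumerate}
\item The origin lies in $\cZ_\ell^\circ$. The map $f_\ell$ sends the points of $Z_\ell(x)$ near $o(x)$ to points $\exp(u_rv_r)\cdots\exp(u_1v_1)x$, where $v_k$ generates $\cF_{l_k}$ and the $u_k$ are small.
\item For $L\in\Pic(X)$, the restriction of $f_\ell^*L$ to $Z_\ell(x)$ is $\sum_k(L\cdot\Gamma_{l_k})\xi_k$.
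\item Over $\cZ_\ell^\circ$, the bundle $\cZ_{\ell\ell'}\to\cZ_\ell$ is the pull-back of $\cZ_{\ell'}\to X$ by $f_\ell$. This is compatible with the torsors and with the maps $f_{\ell\ell'}$, $f_{\ell'}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Items (1) and (2) follow from \eqref{eq:F} and \eqref{eq:pull}. Item (3) follows by induction on the length of $\ell'$, because preimages of big open sets under smooth morphisms are big and the extension in Proposition \ref{prop:step} is unique.
\end{proof}

\begin{corollary}\label{cor:gcm}
If $a_{ij}=0$ then $a_{ji}=0$. Hence $\cA$ is a generalized Cartan matrix. It is of finite type if and only if there are numbers $m_i>0$ with $\sum_im_ia_{ij}>0$ for all $j$.
\end{corollary}

\begin{proof}
Let $x$ be general. If $K_i$ is trivial on $\Gamma_j$, then so is $\tau_i$. Therefore $Z_{ji}(x)=\Gamma_j\times\P^1$, and $\xi_2$ comes from the second factor. Apply Lemma \ref{lem:BS}(2) to the pull-back of a very ample line bundle on $X_j$. It shows that $\pi_j\circ f_{ji}$ is constant on the curves $\Gamma_j\times\{t\}$. Differentiating $f_{ji}$ in the direction of the first factor along $\{x\}\times\P^1\simeq\Gamma_i$, we get a nonzero section of $\cF_j|_{\Gamma_i}$. Thus $a_{ji}\ge0$, and we conclude by Lemma \ref{lem:sign}. The last assertion is \cite[Theorem~4.3]{Kac}, applied to the indecomposable blocks of $\cA$.
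\end{proof}

\section{Uniqueness of Bott--Samelson varieties}\label{sec:unique}

In this section $\cA$ is of finite type and $G$ is the adjoint group with Cartan matrix $\cA$. We denote by $\ol Z_\ell$ the Bott--Samelson variety of $G/B$ based at the point fixed by $B$.

\subsection{Towers and their automorphisms}

\begin{definition}
An \emph{$\emptyset$-tower} over a variety $S$ is a list of line bundles $\cK_1,\dots,\cK_n$ on $S$; its total space is $S$. An \emph{$\ell i$-tower} is an $\ell$-tower, with total space $Z$ and line bundles $\cK_j$, together with a $\cK_i$-torsor on $Z$. Its total space is the completion $p:Z'\to Z$ of the torsor. Its line bundles, again denoted by $\cK_j$, are $p^*\cK_j-a_{ji}\xi$.

An isomorphism of towers consists of isomorphisms of the initial line bundles, followed by isomorphisms of the successive torsors, each lying over the isomorphisms of spaces and line bundles already induced.
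\end{definition}

By \eqref{eq:pull}, $\cZ_\ell$ is an $\ell$-tower over $X$, with $\cK_j=f_\ell^*K_j$. Likewise $\ol Z_\ell$ is an $\ell$-tower over a point. Let $\Aut_\ell$ be its automorphism group. This group acts linearly on
$$M:=H^1(\ol Z_\ell,\cK_i).$$
If $\ol\zeta\in M$ is the class of the torsor defining $\ol Z_{\ell i}$, then $\Aut_{\ell i}$ is an extension of the stabilizer of $\ol\zeta$ in $\Aut_\ell$ by the vector group $H^0(\ol Z_\ell,\cK_i)$.

The torus $T$ acts on all the towers $\ol Z_\ell$. As $G$ is adjoint, $T$ maps isomorphically onto $\Aut_\emptyset=(\C^*)^n$. By induction, $\Aut_\ell$ is the semidirect product of $T$ and a unipotent group. For $\beta=\sum m_j\alpha_j$ put $\cK_\beta=\sum m_j\cK_j$ and $K_\beta=\sum m_jK_j$. We choose signs so that $T$ acts with weight $\beta$ on the fiber of $\cK_\beta$ at the origin.

\begin{lemma}\label{lem:weights}
The weights of $T$ on $M$ belong to $\Phi^+\cup\{0\}$. The weight $0$ has multiplicity at most one, and does not occur unless $i$ is a letter of $\ell$.
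\end{lemma}

\begin{proof}
We push $\cK_i$ down the tower one step at a time, keeping a list of the factors given by Lemma \ref{lem:push}. All the filtrations are $T$-equivariant. So the weights of $M$, with multiplicities, are contained in the final list.

At a step with letter $j$, the bundle $\cK_\beta$ has degree $d=-\langle\beta,\alpha_j^\vee\rangle$ on the fibers. It is replaced by the bundles $\cK_{\beta'}$ with
$$\begin{array}{ll}
\beta'=\beta,\ \beta+\alpha_j,\ \dots,\ \beta+d\alpha_j&\text{if }d\ge0,\\[2pt]
\beta'=\beta-\alpha_j,\ \dots,\ \beta+(d+1)\alpha_j&\text{if }d\le-2,
\end{array}$$
and it disappears if $d=-1$. Note that $\beta+d\alpha_j$ is the reflection $s_j\beta$.

Suppose that $\beta$ is a positive root which is not simple. Then $s_j\beta$ is positive, and root strings are unbroken, so every $\beta'$ is a positive root. None of them is simple, because $\beta'\geq\beta$ in the first case and $\beta'>s_j\beta$ in the second.

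The entry $\alpha_i$ is replaced, if $j\ne i$, by itself and some positive roots which are not simple. If $j=i$ it is replaced by $0$. The entry $0$ is always replaced by $0$. Since the initial list is $\{\alpha_i\}$, the lemma follows.
\end{proof}

\begin{lemma}\label{lem:vanish}
If $\beta=\sum m_j\alpha_j\neq0$ with integers $m_j\ge0$, then $H^0(X,K_\beta)=0$.
\end{lemma}

\begin{proof}
The invariant scalar product is positive definite, so $(\beta,\alpha_j)>0$ for some $j$. Then $K_\beta\cdot\Gamma_j<0$, and the curves $\Gamma_j$ cover a dense subset of $X$.
\end{proof}

\subsection{Local triviality}

\begin{proposition}\label{prop:unique}
For every word $\ell$, the tower $\cZ_\ell\to X$ is \'etale locally isomorphic to $X\times\ol Z_\ell$. In particular $Z_\ell(x)\simeq\ol Z_\ell$, as towers, for every $x\in X$.
\end{proposition}

\begin{proof}
The statement is clear for the empty word. We assume it for $\ell$ and prove it for $\ell i$. The isomorphisms $\ol Z_\ell\to Z_\ell(x)$ form a principal $\Aut_\ell$-bundle $\cP\to X$. Taking the class of $f_\ell^*\tau_i$ on the fibers gives an equivariant morphism
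$$c:\cP\longrightarrow M.$$
Let $M_+\subset M$ be the sum of the weight spaces with nonzero weight. We first show that $c$ takes values in the affine space $E:=\ol\zeta+M_+$, and that $E$ is stable under $\Aut_\ell$.

The class $\ol\zeta$ is fixed by $T$. If $i$ is not a letter of $\ell$, then $E=M$ by Lemma \ref{lem:weights}. Otherwise write $\ell=\ell'i\ell''$. Any $\ell$-tower over a point contains a distinguished curve $C\simeq\P^1$: take the fiber of the step $\ell'i$ over the origin, and embed it by the later sections. Canonically $\cK_i|_C=\omega_C$. Restriction to $C$ thus defines an $\Aut_\ell$-invariant linear form
$$\varepsilon:M\longrightarrow H^1(C,\omega_C)=\C.$$
For $x\in U_i$, the curve $C\subset Z_\ell(x)$ lies in $\cZ_\ell^\circ$ and is mapped isomorphically onto a fiber of $\pi_i$. So $f_\ell^*\tau_i|_C$ is the torsor of connections on $T_C$. Its class is nonzero, because $\deg T_C\ne0$, and it is the same for $X$ and for $G/B$. Therefore $\varepsilon\circ c$ is the constant $\varepsilon(\ol\zeta)\neq0$. By Lemma \ref{lem:weights} we have $\ker\varepsilon=M_+$, and the claim follows.

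Next we show that $c$ takes values in the orbit $O\subset E$ of $\ol\zeta$. Since $T$ fixes $\ol\zeta$, this is an orbit of a unipotent group, so it is closed. Its ideal $I\subset\C[E]$ is a union of finite-dimensional $\Aut_\ell$-submodules $J$. Composing $c$ with the evaluation map $E\to J^*$, we get a section of the vector bundle $\cP\times^{\Aut_\ell}J^*$ on $X$.

Take $\ol\zeta$ as the origin of $E$. The elements of $J$ are then polynomials on $M_+$ without constant term. By Lemma \ref{lem:weights}, every weight $\beta$ of $J^*$ is a nonempty sum of positive roots. The group $\Aut_\ell$ is connected and solvable, so our vector bundle has a filtration whose factors are the corresponding line bundles $K_\beta$. By Lemma \ref{lem:vanish} the section is zero. Hence $I$ vanishes on $c(\cP)$, that is, $c(\cP)\subset O$.

The orbit map $\Aut_\ell\to O$ is smooth and surjective. So, \'etale locally on $X$, the bundle $\cP$ has a section along which $c=\ol\zeta$. Over an affine base, two torsors with the same classes on the fibers are isomorphic, by the K\"unneth formula. This gives the required local isomorphism for $\ell i$.
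\end{proof}

\section{The quotient map}\label{sec:quot}

\subsection{The birational case}\label{ssec:bir}

\begin{proposition}\label{prop:phi}
Assume that the rulings are transitive and that $\cA$ is the Cartan matrix of $G$. Then there are a dominant rational map $\varphi:G/B\rat X$ and a closed subgroup $H\subset G$ such that:
\begin{enumerate}
\item $\varphi$ maps the general fiber of $\ol\pi_i$ isomorphically onto a fiber of $\pi_i$;
\item $\varphi^*\C(X)=\C(G/B)^H$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\ell$ be a reduced word for the longest element of the Weyl group, so that $\ol f_\ell:\ol Z_\ell\to G/B$ is birational \cite{De1}. Put $m=\ell\ell$. Take $x\in U:=\bigcap U_i$, and identify the towers $Z_m(x)$ and $\ol Z_m$ by Proposition \ref{prop:unique}.

\smallskip\noindent\emph{Construction of $\varphi$.}
Let $L$ be very ample on $X$, and let $\ol L$ be the line bundle on $G/B$ with $\ol L\cdot\ol\Gamma_i=L\cdot\Gamma_i$. Sections of $L$ pull back to $\cZ_m^\circ$, extend to $\cZ_m$, and restrict to $Z_m(x)$. There they are sections of $\ol f_m^*\ol L$, by Lemma \ref{lem:BS}(2). The morphism $\ol f_m$ has a rational section and an irreducible source, so its fibers are connected. All sections of $\ol f_m^*\ol L$ thus come from $G/B$. Consequently
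$$f_m|_{Z_m(x)}=\varphi\circ\ol f_m$$
for a rational map $\varphi:G/B\rat X$. Restricting to the sections at infinity, we get the same equality for each initial segment of $m$ which begins with $\ell$.

Every index $i$ occurs in the second copy of $\ell$. So $m$ has an initial segment $m'i$ such that $m'$ begins with $\ell$. A general fiber of $Z_{m'i}(x)\to Z_{m'}(x)$ is mapped isomorphically onto a general fiber of $\ol\pi_i$. Since $f_{m'}(o(x))=x\in U_i$, it is also mapped isomorphically onto a fiber of $\pi_i$. This proves (1).

\smallskip\noindent\emph{Dominance.}
Let $Y(x)$ be the closure of the image of $Z_m(x)$, which is also that of $\varphi$. By (1), local generators of the $\cF_i$ are tangent to $Y(x)$, so their flows preserve it. Lemma \ref{lem:BS}(1) then gives $Y(x')\subset Y(x)$ for all $x'\in Y(x)\cap U$. Hence $Y(x)=Y(x')$ whenever $x,x'\in U$ lie on one fiber of some $\pi_i$. By transitivity, the rational map $x\mapsto Y(x)$ from $X$ to its Chow variety is constant. As $x\in Y(x)$, we get $Y(x)=X$ for general $x$. We fix such a point $x$.

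\smallskip\noindent\emph{The group.}
Let $H:=\{g\in G\mid\varphi\circ g=\varphi\}$, a closed subgroup. Choose a dense open set $\Omega\subset G/B$ contained both in the domain of $\varphi$ and in $\ol f_\ell(Z_\ell(x)\cap\cZ_\ell^\circ)$. Let $y\in\Omega$, and write $y=\ol f_\ell(z)$ with $z\in Z_\ell(x)\cap\cZ^\circ_\ell$. By Lemma \ref{lem:BS}(3), the fiber of $Z_m(x)\to Z_\ell(x)$ over $z$ is at the same time $Z_\ell(\varphi(y))$ and $\ol Z_\ell(y)$. We obtain an isomorphism of towers
$$\theta_y:\ol Z_\ell(y)\longrightarrow Z_\ell(\varphi(y)),\qquad f_\ell\circ\theta_y=\varphi\circ\ol f_\ell.$$

Now let $y,y'\in\Omega$ satisfy $\varphi(y)=\varphi(y')$. The isomorphism $\theta_{y'}^{-1}\circ\theta_y$ preserves the origins and the classes $\xi_k$. It therefore preserves the pull-back of every line bundle on $G/B$. Passing to the section ring of an ample one, we see that it descends to an automorphism $g$ of $G/B$ with $g(y)=y'$ and $\varphi\circ g=\varphi$. An automorphism of $G/B$ which acts trivially on the Picard group belongs to $G$ \cite{De2}. Thus $g\in H$.

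It follows that an $H$-invariant rational function is constant on the fibers of $\varphi|_\Omega$, and so comes from $X$. This proves (2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bir}]
If $\cA$ is of finite type we apply Proposition \ref{prop:phi}. By its first item, a rational function on $X$ comes from $X_i$ if and only if its pull-back comes from $G/P_i$.

Conversely, an isomorphism as in the statement gives a dominant map $\varphi:G/B\rat X$ which sends general fibers of $\ol\pi_j$ into fibers of $\pi_j$. It does not contract them, since $\C(X_j)\neq\C(X)$. So a general $\ol\Gamma_j$ covers a general $\Gamma_j$ with some degree $d_j\ge1$. The latter curve misses $\Sing\cF_i$, so $d\varphi$ gives a nonzero map $\ol\cF_i\to\varphi^*\cF_i$ on $\ol\Gamma_j$. By Lemma \ref{lem:sign},
$$\ol a_{ij}\le d_j\,a_{ij}\le a_{ij}\qquad(i\ne j).$$
The criterion of Corollary \ref{cor:gcm} holds for $(\ol a_{ij})$, hence also for $\cA$.
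\end{proof}

\subsection{The biregular case}

\begin{proposition}\label{prop:git}
Let $X$ be a normal $\Q$-factorial projective variety. Let $\pi_1,\dots,\pi_n$ be distinct rulings of $X$ which are morphisms and whose general fibers span $N_1(X)$. Assume that $\cA$ is the Cartan matrix of $G$. Then there is a closed subgroup $H\subset G$ with the following properties.
\begin{enumerate}
\item Let $L$ be a sufficiently divisible ample class on $X$, and let $\ol L$ be the line bundle on $G/B$ with the same degrees on the fibers. Then $X\simeq(G/B)\git_{\ol L}H$, and the quotient map is the map $\varphi$ of Proposition \ref{prop:phi}.
\item We have $\dim X\le\dim G/B$. If equality holds, then $H$ is finite and $X\simeq(G/B)/H$. If in addition $X$ is smooth, then $H$ is trivial.
\end{enumerate}
\end{proposition}

\begin{proof}
A nonzero effective divisor on $X$ is not numerically trivial, so it meets the general $\Gamma_j$ for some $j$. The same is true on $G/B$. Applying this to the zero divisor of a function in $\bigcap\C(X_i)$, we see that the rulings are transitive. Let $\varphi$ and $H$ be given by Proposition \ref{prop:phi}, applied to a resolution of $X$.

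Let $X^\circ\subset X$ be the big open set where $X$ is smooth and all the $\cF_i$ are subbundles. Let $\Omega\subset G/B$ be the open set where $\varphi$ is defined and takes values in $X^\circ$. It is $H$-invariant. It contains the general $\ol\Gamma_j$ for every $j$, so it is big. On $\Omega$ the differential is a nonzero $H$-equivariant map $\ol\cF_i\to\varphi^*\cF_i$. These two line bundles have the same degree on every $\ol\Gamma_j$, so this map is an isomorphism.

Since $\cA$ is invertible, the $K_i$ form a basis of $N^1(X)$. We may therefore represent $L$ by a Cartier divisor $-\sum m_iK_i$ with integers $m_i$. Then $\ol L=-\sum m_i\ol K_i$ is equivariantly isomorphic to $\varphi^*L$ on $\Omega$, and we get injections
$$\varphi^*:H^0(X,kL)\longrightarrow H^0(G/B,k\ol L)^H.$$
By Proposition \ref{prop:phi}(2), every nonzero invariant section is the pull-back of a rational section $s$ of $kL$. By Proposition \ref{prop:phi}(1), $s$ is regular on the general $\Gamma_j$, for every $j$. A polar divisor of $s$ would meet one of these curves at a point outside the zero divisor of $s$. So $s$ has no poles, and (1) follows.

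The inequality in (2) holds because $\varphi$ is dominant. In case of equality the general $H$-orbit is finite. As $G$ acts faithfully, $H$ is then finite, and $X=(G/B)/H$ by (1). If $X$ is smooth, the ramification divisor $K_{G/B}-\varphi^*K_X$ has degree $-2+2=0$ on every $\ol\Gamma_j$, so it is empty. Thus $\varphi$ is \'etale and $H$ acts freely. But every element of $G$ has a fixed point on $G/B$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fano}]
The $\Gamma_j$ are smooth rational curves by adjunction, and they generate the Mori cone of $X$. So (a) and (b) are equivalent by Corollary \ref{cor:gcm} and Kleiman's criterion. The second half of the proof of Theorem \ref{thm:bir} shows that (c) implies (a). The remaining assertions follow from Proposition \ref{prop:git}, applied to a multiple of $-K_X$, since $-K_X\cdot\Gamma_j=2=-K_{G/B}\cdot\ol\Gamma_j$.
\end{proof}

\section{Varieties with mild rulings}\label{sec:mild}

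For smooth fibrations, the finiteness of the Weyl group is obtained in \cite[Section 2]{OSWW} from a skew symmetry of the Euler characteristic. For mild rulings the leading term keeps this symmetry.

\begin{lemma}\label{lem:skew}
Let $X$ be a normal $\Q$-factorial projective variety of dimension $d$. Let $\pi:X\to Y$ be a mild ruling, with general fiber $\Gamma$ and with foliation of canonical class $K$. Then $\big(D+(D\cdot\Gamma)K\big)^d=-D^d$ for all $D\in N^1(X)$.
\end{lemma}

\begin{proof}
Put $L=-K$. The map $D\mapsto D+(D\cdot\Gamma)K$ fixes $\Gamma^\perp$ and changes the sign of $L$. So we must show that $L^k\cdot D^{d-k}=0$ when $k$ is even and $D$ is a Cartier divisor with $D\cdot\Gamma=0$.

Let $X'\to Y'$ be a normalized finite base change which is smooth over a big smooth open set $Y'_0\subset Y'$. Let $\nu:X'\to X$ be the induced finite map. The preimage $X'_0$ of $Y_0'$ is big, because all fibers are curves. The differential of $\nu$ identifies $T_{X'_0/Y'_0}$ with $\nu^*L$ in codimension one. This is clear over the general point of $Y'$. At the general point of a vertical divisor it holds because $\nu$ is finite, hence generically immersive, on each fiber. We keep the names $L$ and $D$ for the pull-backs to $X'$.

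Let $R$ be the normalization of the closure of $R_0:=X'_0\times_{Y'_0}X'_0$ in $X'\times_{Y'}X'$. It has dimension $d+1$, and $R_0$ is big in it. Let $L_1,L_2$ be the pull-backs of $L$ by the two projections. The two pull-backs of $D$ agree, since on $X_0'$ the divisor $D$ comes from the base.

Let $\Delta\subset R$ be the closure of the diagonal. On $R_0$ the line bundles $2\Delta$ and $L_1+L_2$ agree on the fibers over $Y'_0$ and on $\Delta$, so they are isomorphic. Hence $(L_1+L_2)\cap[R]=2[\Delta]$. As $L_1=L_2$ on $\Delta$, it follows that $(L_1^2-L_2^2)\cap[R]=0$. For $k$ even we conclude that
$$2\deg\nu\cdot(L^k\cdot D^{d-k})=L_1^k\cdot L_2\cdot D^{d-k}=L_2^{k+1}\cdot D^{d-k}=0,$$
the last product being pulled back from a variety of dimension $d$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:finite}]
Suppose that the fibers of distinct mild rulings $\pi_1,\dots,\pi_n$ span $N_1(X)$. We argue as in \cite[Section 2]{OSWW}. Let $W$ be the group generated by the reflections $C\mapsto C+(K_i\cdot C)\Gamma_i$ of $N_1(X)$. It preserves the lattice spanned by the $\Gamma_j$. By Lemma \ref{lem:skew}, the nonzero polynomial $D\mapsto D^{\dim X}$ vanishes on every hyperplane $(w\Gamma_i)^\perp$, $w\in W$. So there are at most $\dim X$ such hyperplanes. A subgroup of finite index in $W$ therefore sends each $\Gamma_i$ to $\pm\Gamma_i$, and $W$ is finite.

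For a $W$-invariant scalar product we have $a_{ij}=2(\Gamma_i,\Gamma_j)/(\Gamma_i,\Gamma_i)$. By Lemma \ref{lem:sign} distinct $\Gamma_i$ have nonpositive scalar products. They also lie in an open half-space, so they are linearly independent. Hence $\cA$ is of finite type, with Weyl group $W$. The number of reflecting hyperplanes is $\dim G/B$, so $\dim G/B\le\dim X$. We conclude by Proposition \ref{prop:git}(2).

Conversely, let $X=(G/B)/H$ with $H$ finite. The maps $X\to(G/P_i)/H$ are rulings with one-dimensional fibers, and their general fibers span $N_1(X)$. The normalized base change to $G/P_i$ is $(G/B)/H_0\to G/P_i$, where $H_0$ is the kernel of the action of $H$ on $G/P_i$. Either $H_0$ is trivial, or $G/B=\P^1\times G/P_i$ and $H_0$ acts on the first factor. In both cases this map is smooth.
\end{proof}

\section{Examples and the case of infinite type}\label{sec:ex}

Our first example shows that singular conics are compatible with finite type.

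\begin{example}
For $n\ge3$ let $F$ be the manifold of complete flags in $\C^{n+1}$. Let $\nu:X\to F$ be the pull-back, under $F\to\P^n$, of the double cover of $\P^n$ branched along a smooth quadric. Then $X$ is a flag bundle over the $n$-dimensional quadric, and $\nu^*$ identifies the nef cones of $F$ and $X$. The ramification divisor $R$ is the pull-back of the hyperplane class of $\P^n$, so $X$ is Fano.

The contractions $\pi_2,\dots,\pi_n$ of $X$ are smooth, and their relative canonical divisors are pulled back from $F$. The contraction $\pi_1$ is a conic bundle with singular fibers. The curve $\Gamma_1$ is a double cover of a fiber in $F$, and $K_1$ is the corresponding pull-back plus $R$. So $\cA$ is obtained from the matrix of type ${\rm A}_n$ by doubling $a_{21}$, and it has type ${\rm B}_n$. By Theorem \ref{thm:fano}, $X$ is a quotient of ${\rm SO}_{2n+1}/B$, with general orbits of dimension $n^2-n(n+1)/2=n(n-1)/2$.
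\end{example}

Next we show that the smoothness assumption of \cite{OSWW} cannot be weakened to smoothness in high codimension. For quotients of flag manifolds by reductive subgroups in general, see \cite{ST}.

\begin{proposition}
For every $m\ge5$ there is a Fano manifold which is not homogeneous, and whose elementary contractions are all smooth $\P^1$-fibrations outside closed subsets of codimension at least $m-3$.
\end{proposition}

\begin{proof}
Let $H={\rm SL}_2$ act on the first summand of $\C^m=\C^2\oplus\C^{m-2}$, and hence on the manifold $G/B$ of complete flags $V_\bullet$ in $\C^m$. A nontrivial one-parameter subgroup of $H$ determines a line $\Lambda\subset\C^2$ and a filtration $\Lambda\subset\Lambda\oplus\C^{m-2}\subset\C^m$. Put
$$a=\min\{k\mid\Lambda\subset V_k\},\qquad b=\min\{k\mid V_k\not\subset\Lambda\oplus\C^{m-2}\}.$$
Then $a\ne b$. For fixed $\Lambda$, the flags with given $(a,b)$ have codimension $m-1-(a-b)$ if $b<a$, and codimension $m-2+(b-a)$ if $a<b$. For the line bundle with degrees $\lambda_k$ on the curves $\ol\Gamma_k$, the Hilbert--Mumford weight \cite{MFK} is a positive multiple of
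$$\sum_{b\le k<a}\lambda_k\quad\text{if }b<a,\qquad\qquad-\sum_{a\le k<b}\lambda_k\quad\text{if }a<b.$$
So, for every ample line bundle, a flag is semistable if and only if it is stable, if and only if $b<a$ for all $\Lambda$. As $\Lambda$ moves in $\P^1$, the unstable locus has codimension at least $m-2$. Now take $\lambda_i=0$ and the other degrees positive. A stable flag has semistable image in $G/P_i$, and the image is stable unless $(b,a)=(i,i+1)$ for some $\Lambda$. This exception has codimension at least $m-3$.

The action is free on the stable loci of $G/B$ and of $G/P_i$. Indeed, a flag fixed by an element $h\ne1$ of finite order is compatible with the eigenspaces of $h$. It is then fixed by a one-dimensional torus of $H$, and so is not stable.

Hence $X=(G/B)\git H$ is a projective manifold, with $N^1(X)=N^1(G/B)$. Ample classes descend to ample classes, and $-K_{G/B}$ descends to $-K_X$, so $X$ is Fano. The morphisms $\pi_i:X\to(G/P_i)\git H$ are smooth $\P^1$-fibrations over the stable loci. Their fibers show that the nef cone of $X$ is no larger than that of $G/B$, so the $\pi_i$ are the elementary contractions of $X$. Their Cartan matrix is of type ${\rm A}_{m-1}$, because $m-3\geq2$, while $\dim X=\dim G/B-3$. If $X$ were homogeneous, the $\pi_i$ would be smooth, and the proof of Theorem \ref{thm:finite} would give $\dim X\geq\dim G/B$.
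\end{proof}

The equivalent conditions of Theorem \ref{thm:fano} are not automatic. For a general divisor of bidegree $(2,2)$ in $\P^2\times\P^2$, both elementary contractions are conic bundles and $a_{12}=a_{21}=-4$. The constructions of Section \ref{sec:BS} apply to any matrix $\cA$, and by Corollary \ref{cor:gcm} this matrix always defines a Kac--Moody group. Lemma \ref{lem:vanish}, however, fails in infinite type, and we leave the following question open.

\begin{question}
Is every variety with a transitive set of rulings dominated by the Kac--Moody flag variety of its Cartan matrix, in such a way that general fibers are mapped isomorphically onto fibers?
\end{question}

\end{document}
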